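\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bbar}[1]{\overline{\pi(#1)}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\halmos}{\hfill$\Box$\medskip}
\newcommand{\remark}{\noindent{\sc Remark.}\ }
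\newcommand{\definition}{\medskip\noindent{\sc Definition.}\ }

\begin{document}

\title[A sharp commutator criterion for integrability]
{A Sharp Commutator Criterion for Integrating Unitary Representations
of Infinite--Dimensional Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a projective unitary representation $\pi$ of the Lie algebra
of a connected and simply connected Lie group $\G$ exponentiates as soon
as it satisfies one quadratic form estimate
$\pm[A,\pi(X)]\leq c\,\omega(A)$, where
$\int^{\infty}d\lambda/\omega(\lambda)=\infty$. Neither a bound on $\pi(X)$
by a power of $A$, nor higher estimates, nor an invariant domain are
needed. The divergence condition is optimal. The criterion is necessary as
well as sufficient for Banach--Lie groups and for the diffeomorphism and
gauge groups of compact manifolds. For any $\G$ with an exponential map,
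we characterise integrability by the normality of a family of first order
operators. The applications concern Sobolev loop groups of any order
$s>1/2$ and an infinite--dimensional form of Nelson's Laplacian criterion.
\end{abstract}
\maketitle

\section{Introduction}

A Lie algebra of unbounded skew--symmetric operators need not come from a
unitary group representation, even if all its elements are essentially
skew--adjoint. In finite dimensions, Nelson showed that it does when its
Laplacian is essentially self--adjoint \cite{Ne1}. A criterion valid for an
arbitrary connected and simply connected Lie group $\G$, with Lie algebra
$\L$, was found by Toledano Laredo \cite[thm.~5.2.1]{TL}. It concerns a
projective representation $\pi$ of $\L$ on the space
$V=\bigcap_n\D(A^n)$ of smooth vectors of a self--adjoint operator
$A\geq1$, and asserts that $\pi$ exponentiates if, for all $n\in\IN$,
\begin{align}
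\|A^n\pi(X)\xi\|&\leq|X|_{n+1}\|A^{n+1}\xi\|\label{TL1}\\
\|A^n[A,\pi(X)]\xi\|&\leq|X|_{A,n+1}\|A^{n+1}\xi\|\label{TL2}
\end{align}
where the $|\cdot|$ are continuous semi--norms on $\L$.

Later criteria are of a different kind. Merigon \cite{Me}, extending
finite--dimensional results found in \cite{JM}, treats Banach--Lie groups.
He assumes either analytic vectors or a domain which is already invariant
under one--parameter groups. Janssens and Neeb \cite{JN} characterise
integrability, for regular groups with barrelled Lie algebra, by the smooth
well--posedness in $V$ of the equations $\dot\xi=\pi(X(t))\xi$, and refer
to \cite{TL} for conditions which ensure it. Commutator theorems were
applied earlier to finite--dimensional Lie algebras and to strong
commutativity in \cite{Fro,DF}, under relative bounds on the operators and
their commutators.\\

We show that almost all of \eqref{TL1}--\eqref{TL2} can be dispensed with.
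Assume only that $\pi(X)\xi$ is continuous in $X$ and that, for each $X$,
\begin{equation}\label{intro}
|([A,\pi(X)]\xi,\xi)|\leq c_X\,(\omega(A)\xi,\xi)
\qquad\text{with}\qquad
\int_1^\infty\frac{d\lambda}{\omega(\lambda)}=\infty
\end{equation}
where $\omega(\lambda)/\lambda$ is non--decreasing and
$\omega(\lambda)/\lambda^2$ non--increasing. Then $\pi$ exponentiates
(corollary \ref{co:global}). By interpolation, the case $n=0$ of
\eqref{TL2} alone implies \eqref{intro} with $\omega(\lambda)=\lambda$,
and a further logarithmic loss is permitted. Our main result (theorem
\ref{th:main}) is more general. The operator $A$ may depend on a smooth
arc in $\L$, the domain $V$ need not be invariant, and the commutation
relations are only required as identities of forms.

In this form the criterion is sharp in two senses. First, whenever the
integral in \eqref{intro} converges there is a counterexample, which even
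satisfies \eqref{TL1} for all $n$ (proposition \ref{pr:sharp}). Second,
the criterion has a converse for Banach--Lie groups and for a class of
nuclear groups which contains the diffeomorphism and gauge groups of compact
manifolds. For these, $\pi$ exponentiates {\it if and only if} its closure
satisfies our hypothesis (theorem \ref{th:converse}). We do not know
whether this converse holds for all Lie groups. For every $\G$ with an
exponential map, however, we obtain a necessary and sufficient condition
which involves no auxiliary operator (theorem \ref{th:iff}).\\

The proof in \cite{TL} solves the equation $\dot\xi=\pi(X(t))\xi$ in the
scale of $A$, which under \eqref{intro} need not be preserved. We argue
differently. If $p$ is a path in $\G$ and $Y\in\L$, the operators
$P=\partial_t-\pi(\dot pp^{-1})$ and $Q=\pi(\Ad(p)Y)$ on $L^2(\IR,\H)$
formally commute, once $Q$ is corrected by a scalar. Thus $P+iQ$ is
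formally normal. Its normality is a first order question, namely whether
its weak and strong extensions agree, and \eqref{intro} provides the
cut--offs needed to answer it. The spectral theorem then yields both the
propagator along $p$ and its covariance under the adjoint action.
Covariance supplies the regularity required to vary $p$.

Several ingredients are borrowed. The construction of the representation
from paths and homotopies is that of \cite{TL,Mi}, and the role of
covariance is familiar from \cite{JM,Me}. The passage to $L^2(\IR,\H)$ is
Howland's \cite{Ho}. Cut--offs with bounded commutators go back to
Friedrichs \cite{Fri}; see \cite{CW,MeR} for abstract uses, and
\cite[prop.~A.2]{MaR} for a version of the Glimm--Jaffe--Nelson theorem
\cite[thm.~X.37]{RS} which allows a single operator to be bounded by any
power of $A$. The divergence condition is an analogue of those of Osgood
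and Carleman; compare \cite{Jo}.\\

Section \ref{se:cut} fixes the terminology and constructs the cut--offs.
In \S\ref{se:ode} we prove that $P+iQ$ is normal and derive the
propagators. The exponentiation theorem is proved in \S\ref{se:exp}, and
its converses and optimality in \S\ref{se:conv}. In \S\ref{se:app} we
apply it to Sobolev loop groups and to Nelson's criterion.

\section{Cut--off operators in $\H$}\label{se:cut}

\subsection{Representations and their exponentiation}

In what follows, $\G$ is a connected and simply connected Lie group
modelled on a complete locally convex space \cite{Mi}, and $\L$ is its Lie
algebra. $V$ is a dense subspace of a complex Hilbert space $\H$, whose
inner product is linear in the first variable.

\definition
A {\it projective representation} of $\L$ on $V$ is a real linear family of
skew--symmetric operators $\pi(X):V\to\H$ such that $X\mapsto\pi(X)\xi$ is
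continuous for each $\xi\in V$ and, for some real two--cocycle $B$ and all
$\xi,\eta\in V$,
\begin{equation}\label{weak}
(\pi(X)\xi,\pi(Y)\eta)-(\pi(Y)\xi,\pi(X)\eta)
=(\pi([X,Y])\xi,\eta)+iB(X,Y)(\xi,\eta)
\end{equation}

If $V$ is invariant, \eqref{weak} says that
$[\pi(X),\pi(Y)]=\pi([X,Y])+iB(X,Y)$. Taking $\xi=\eta$ shows that $B$ is
jointly continuous. Let $\wh\L=\L\oplus\IR$, with
$[X\oplus a,Y\oplus b]=[X,Y]\oplus B(X,Y)$ and $\pi(X\oplus a)=\pi(X)+ia$.
On $\wh\L$, the relation \eqref{weak} holds without its last term.

Let $\D^1\supseteq V$ be the space of those
$\xi\in\bigcap_X\D(\bbar X)$ for which $X\mapsto\bbar X\xi$ is continuous.
This map is linear because $\bbar X\subseteq-\pi(X)^*$. We write
$\overline\pi$ for the family of restrictions of the $\bbar X$ to $\D^1$.

A {\it path} is a smooth map $p:\IR\to\G$ with $p(0)=1$. Set
$X_p=\dot pp^{-1}$ and
\[
\alpha_p(t)(Y\oplus b)=\Ad(p(t))Y\oplus
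\Bigl(b+\int_0^tB\bigl(X_p(\tau),\Ad(p(\tau))Y\bigr)d\tau\Bigr)
\]
The linear maps $\alpha_p(t)$ are invertible,
$(t,Z)\mapsto\alpha_p(t)^{\pm1}Z$ is smooth, and
\begin{equation}\label{alpha}
\frac{d}{dt}\alpha_p(t)Z=[X_p(t),\alpha_p(t)Z]
\end{equation}

\definition
An {\it exponentiation} of $\pi$ is a strongly continuous homomorphism
$\rho:\G\to PU(\H)=U(\H)/\T$ with the following property. There is an
invariant subspace $V\subseteq\D_\rho\subseteq\bigcap_X\D(\bbar X)$ and,
for each path $p$, a unitary lift $U_p(t)$ of $\rho(p(t))$ with $U_p(0)=1$,
such that for $\xi\in\D_\rho$ the function $U_p(t)\xi$ is $C^1$ and
\begin{equation}\label{ode}
\frac{d}{dt}U_p(t)\xi=\bbar{X_p(t)}\,U_p(t)\xi
\end{equation}
When $B=0$, $\rho$ is to take values in $U(\H)$, with
$U_p=\rho\circ p$.\medskip

This is the notion of \cite[\S5.1]{TL}, where the lifts are taken for
small $t$; such local lifts patch together. There is at most one
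exponentiation, since the difference of two solutions of \eqref{ode} has
constant norm.

\subsection{The commutator estimate}

A {\it weight} is a function $\omega:[1,\infty)\to(0,\infty)$ such that
$\omega(\lambda)/\lambda$ is non--decreasing and $\omega(\lambda)/\lambda^2$
is non--increasing. It is an {\it Osgood weight} if
$\int_1^\infty d\lambda/\omega(\lambda)=\infty$. For instance,
$\lambda(2+\log\lambda)^a$ is a weight for $0\leq a\leq2$, and an Osgood
weight exactly when $a\leq1$.

For a self--adjoint $A\geq1$, let $V_A$ be the union of its spectral
subspaces for the intervals $[1,\Lambda]$. For a compact $K\subset\L$, set
\[
\|\xi\|_K=\|\xi\|+\sup_{X\in K}\|\bbar X\xi\|
\]
and let $V_K\subseteq\H$ consist of the limits of $\|\cdot\|_K$--Cauchy
sequences in $V$. If $\xi\in V_K$, then $\bbar X\xi$ is defined and
continuous for $X\in K$.

\definition
$A$ {\it controls $\pi$ on $K$ with weight $\omega$} if
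$V_A\subseteq V_K$ and there is a constant $c$ such that, for all $X\in K$
and $\xi\in V_A$,
\begin{equation}\label{control}
|2\Re(\bbar X\xi,A\xi)|\leq c\,(\omega(A)\xi,\xi)
\end{equation}

The left--hand side is the modulus of the quadratic form of $[A,\pi(X)]$.

\begin{proposition}\label{pr:cut}
Let $A$ control $\pi$ on $K$ with an Osgood weight. There are bounded
self--adjoint operators $J_n:\H\to V_A$, with $J_nJ_{2n}=J_n$ and
$J_n\to1$ strongly, such that the following hold.
\begin{enumerate}
\item[(i)] For each $n$, the operators $\bbar XJ_n$, $X\in K$, are
uniformly bounded and strongly continuous in $X$.
\item[(ii)] $\sup_{X\in K}\|(\bbar XJ_n)^*+\bbar XJ_n\|\to0$ as
$n\to\infty$.
\end{enumerate}
\end{proposition}
\pf
The function $m(s)=s^2/\omega(s)$ is non--decreasing and $m(s)/s$ is
non--increasing. Hence $m$ is locally Lipschitz and $0\leq m'\leq m/s\leq
m(1)$. Put
\[
g(\lambda)=\int_1^\infty\Bigl(\frac1s-\frac1{s+\lambda}\Bigr)m'(s)\,ds
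\]
As $\lambda\to\infty$, $g$ increases to $\int_1^\infty m'(s)ds/s$. On
integrating by parts, this is at least $-m(1)+\int_1^\infty ds/\omega(s)$,
which is infinite. Moreover
\begin{equation}\label{gprime}
g'(\lambda)=\int_1^\infty\frac{m'(s)\,ds}{(s+\lambda)^2}
\leq\frac{m(\lambda)}{\lambda^2}
+\frac{m(\lambda)}{\lambda}\int_\lambda^\infty\frac{ds}{s^2}
=\frac{2}{\omega(\lambda)}
\end{equation}
Choose a real $\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$ and set
$J_n=\phi(g(A)/n)$. These operators map $\H$ into $V_A$, tend strongly to
$1$ and satisfy $J_nJ_{2n}=J_n$. Claim (i) follows from $V_A\subseteq V_K$
by the closed graph and uniform boundedness theorems.

For (ii), let $T$ be the compression of $\bbar X$ to the spectral subspace
of $A$ for $[1,\Lambda]$. It is skew--symmetric and everywhere defined,
hence bounded. On this subspace, \eqref{control} reads
$\pm[A,T]\leq c\,\omega(A)$. Therefore, by \eqref{gprime},
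\[
\pm[g(A),T]=\pm\int_1^\infty(s+A)^{-1}[A,T](s+A)^{-1}m'(s)\,ds
\leq c\,g'(A)\omega(A)\leq2c
\]
It follows that $\|[e^{i\tau g(A)},T]\|\leq2c|\tau|$. Writing
$\phi(x)=\int\wh\phi(\tau)e^{i\tau x}d\tau$, we get
\[
\|[J_n,T]\|\leq\frac{2c}{n}\int|\tau\wh\phi(\tau)|\,d\tau
\]
Now $-[J_n,T]$ is the compression of the bounded operator in (ii), and the
bound is independent of $\Lambda$ and $X$. \halmos

\section{Propagators along paths}\label{se:ode}

\subsection{A family of normal operators}

Let $p$ be a path and $Z\in\wh\L$, and write $X(t)=X_p(t)$ and
$Z(t)=\alpha_p(t)Z$. On the algebraic tensor product
$\V=C_c^\infty(\IR)\otimes V\subset L^2(\IR,\H)$, consider the
skew--symmetric operators
\[
P=\partial_t-\pi(X(t))\qquad\text{and}\qquad Q=\pi(Z(t))
\]
Set $N=N_{p,Z}=P+iQ$, and let $N^\dagger=-P+iQ\subseteq N^*$ be its formal
adjoint. By an {\it arc} we mean the image of a smooth map $[0,1]\to\L$.

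\begin{proposition}\label{pr:normal}
Assume that, on every arc, $\pi$ is controlled by some operator with an
Osgood weight. Then the closure of each $N_{p,Z}$ is normal.
\end{proposition}
\pf
Let $f\in\V$. An integration by parts and \eqref{alpha} give
\[
(\dot f,Qf)-(Qf,\dot f)=(\pi([X,Z(\cdot)])f,f)
\]
By \eqref{weak}, the right--hand side is also
$(\pi(X)f,Qf)-(Qf,\pi(X)f)$. Thus $(Pf,Qf)$ is real, and
\[
\|Nf\|^2=\|Pf\|^2+\|Qf\|^2=\|N^\dagger f\|^2
\]
It therefore suffices to show that $N^*\subseteq\overline{N^\dagger}$.

Let $u\in\D(N^*)$ and $v=N^*u$. For real $\chi\in C_c^\infty(\IR)$ we have
$N^*(\chi u)=\chi v-\dot\chi u$. We may thus assume that $u$ is supported
in the interior of a compact interval $I$. Using cut--off functions, join
the restrictions to $I$ of $X$ and of the $\L$--component of $Z(\cdot)$
into a single arc $K$. Let $J_n$ be given by proposition \ref{pr:cut}. For
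$t\in I$, define operators on $V_K$ by
\[
W(t)=-\bbar{X(t)}+i\bbar{Z(t)}\qquad\text{and}\qquad
W^\dagger(t)=\bbar{X(t)}+i\bbar{Z(t)}
\]
Then $WJ_n$ and $W^\dagger J_n$ are bounded on $L^2(I,\H)$, and
$R_n=(WJ_n)^*-W^\dagger J_n$ tends to zero in norm.

If $w\in H^1_0(I,\H)$, then $J_nw$ lies in the domains of $\overline N$ and
$\overline{N^\dagger}$, and
\begin{equation}\label{NJ}
\overline NJ_nw=J_n\dot w+WJ_nw,\qquad
\overline{N^\dagger}J_nw=-J_n\dot w+W^\dagger J_nw
\end{equation}
For $w=\psi\otimes\eta$ with $\psi$ smooth and supported inside $I$, this
follows by approximating $J_n\eta\in V_K$ by elements of $V$. Such $w$ span
a dense subspace of $H^1_0(I,\H)$, which gives the general case.

The identity $(\overline NJ_nw,u)=(J_nw,v)$ now shows that
$J_nu\in H^1_0(I,\H)$, with
\[
\partial_tJ_nu=-J_nv+(WJ_n)^*u
\]
Since $J_nu=J_n(J_{2n}u)$, we may apply \eqref{NJ} to $w=J_{2n}u$. This
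gives $J_nu\in\D(\overline{N^\dagger})$ and
\[
\overline{N^\dagger}J_nu=J_nv-R_nu\longrightarrow v
\]
As $J_nu\to u$, the claim follows. \halmos

\subsection{Existence and covariance of propagators}

A {\it weak solution} along $p$ is a bounded, weakly continuous function
$u:\IR\to\H$ such that, for all $\eta\in V$ and $s,t\in\IR$,
\begin{equation}\label{weaksol}
(u(t),\eta)-(u(s),\eta)=-\int_s^t(u(\tau),\pi(X_p(\tau))\eta)\,d\tau
\end{equation}

\begin{proposition}\label{pr:prop}
Assume that every $N_{p,Z}$ has normal closure. Then each $\bbar Z$ is
skew--adjoint and, for every path $p$, the following hold.
\begin{enumerate}
\item[(i)] There is a strongly continuous family of unitaries $U_p(t)$ such
that $U_p(t)\xi$ is the only weak solution with value $\xi$ at $t=0$.
\item[(ii)] For all $Z\in\wh\L$,
\begin{equation}\label{cov}
U_p(t)\,\bbar Z\,U_p(t)^*=\bbar{\alpha_p(t)Z}
\end{equation}
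\item[(iii)] $U_p(t)\D^1=\D^1$. For $\xi\in\D^1$, the map
$(t,Z)\mapsto\bbar ZU_p(t)\xi$ is continuous and \eqref{ode} holds.
\end{enumerate}
\end{proposition}
\pf
On $\V$ we have $iQ=(N+N^*)/2$ and $P=(N-N^*)/2$. Since $\V$ is a core for
the normal operator $\overline N$, it is a core for its real and imaginary
parts. Hence $\overline P$ and $\overline Q$ are skew--adjoint and commute
strongly. For the constant path, $Q=1\otimes\pi(Z)$, so $\bbar Z$ is
skew--adjoint.

(i) A bounded, weakly continuous $u$ has separable range and is therefore
measurable. Testing against $\V$ and using $P^*=-\overline P$, we see that
it is a weak solution if and only if
\begin{equation}\label{test}
\psi u\in\D(\overline P)\quad\text{and}\quad
\overline P(\psi u)=\dot\psi u
\qquad\text{for all }\psi\in C_c^\infty(\IR)
\end{equation}
Skew--symmetry then gives $\int\psi\dot\psi\|u\|^2dt=0$ for real $\psi$. By
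polarisation, $\|u\|$ is almost everywhere constant. If $u(s)=0$, the
products of $u$ with the indicator functions of $[s,\infty)$ and
$(-\infty,s]$ are weak solutions too, and so $u=0$. A weak solution is thus
determined by its value at any one time.

For existence, fix $s$ and $\xi\in\H$. For each finite--dimensional
$F\subseteq V$, with orthogonal projection $E_F$, solve
$\dot u_F=E_F\pi(X_p)u_F$ in $F$ with $u_F(s)=E_F\xi$. Then
$\|u_F\|\leq\|\xi\|$, and \eqref{weaksol} holds for $\eta\in F$. Along a
subnet, $u_F(t)$ converges weakly for every $t$, to $u(t)$ say. For
$\eta\in V$, the functions $(u_F(t),\eta)$ are eventually locally
equi--Lipschitz. Hence $(u_F(t),\eta)\to(u(t),\eta)$ uniformly for
$(t,\eta)$ in compact subsets of $\IR\times\H$. It follows that $u$ is a
weak solution with $u(s)=\xi$ and $\|u(t)\|\leq\|\xi\|$.

By uniqueness, the maps $u(s)\mapsto u(t)$ and $u(t)\mapsto u(s)$ are
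mutually inverse linear contractions, and so are unitary. A weakly
continuous family of unitaries is strongly continuous.

(ii) Let $R(t)=(1-\bbar{Z(t)})^{-1}$. For $\eta\in V$,
\[
(R(t)-R(s))(1-\pi(Z(s)))\eta=R(t)\pi(Z(t)-Z(s))\eta
\]
so $R(t)$ is strongly continuous. Multiplication by $R(t)$ inverts $1-Q$ on
$\V$. It therefore equals $(1-\overline Q)^{-1}$ and commutes with
$\overline P$. By \eqref{test}, $R(t)U_p(t)\xi$ is a weak solution. Thus
$R(t)U_p(t)=U_p(t)R(0)$, which is \eqref{cov}.

(iii) By \eqref{cov},
$\bbar ZU_p(t)\xi=U_p(t)\bbar{\alpha_p(t)^{-1}Z}\xi$, and similarly for
$U_p(t)^*$. This gives the invariance of $\D^1$ and the continuity. Then
\eqref{weaksol} becomes the integrated form of \eqref{ode}. \halmos

\section{The passage to the group}\label{se:exp}

\subsection{Dependence on the path}

In this subsection we assume that every $N_{p,Z}$ has normal closure.

\begin{lemma}\label{le:family}
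Let $M$ be an open subset of a locally convex space, and let
$H:M\times\IR\to\G$ be smooth with $H(m,0)=1$. Set $h(m)=H(m,1)$ and
$U_m=U_{H(m,\cdot)}$. Then $m\mapsto U_m(1)$ is strongly continuous and,
for $\xi\in\D^1$, its directional derivatives are
\begin{equation}\label{derivative}
\partial_vU_m(1)\xi=
U_m(1)\Bigl(\bbar{h^{-1}\partial_vh}+i\theta(m,v)\Bigr)\xi
\end{equation}
where $\theta$ is a smooth real function which vanishes if $B=0$.
\end{lemma}
\pf
Write $X_m$ and $\alpha_m$ for the data of the path $H(m,\cdot)$.
Differentiating $(U_m(t)\xi,U_{m'}(t)\eta)$ for $\xi,\eta\in\D^1$, we
obtain
\begin{equation}\label{duhamel}
U_{m'}(t)\xi-U_m(t)\xi=U_{m'}(t)\int_0^t
U_{m'}(\tau)^*\,\bbar{X_{m'}(\tau)-X_m(\tau)}\,U_m(\tau)\xi\,d\tau
\end{equation}
By proposition \ref{pr:prop}(iii),
$Z\mapsto\sup_{\tau\in[0,1]}\|\bbar ZU_m(\tau)\xi\|$ is a continuous
semi--norm. So $U_{m'}(t)\to U_m(t)$ strongly as $m'\to m$, uniformly for
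$t\in[0,1]$, and the same is then true of the adjoints. Take
$m'=m+\epsilon v$ in \eqref{duhamel}, divide by $\epsilon$ and let
$\epsilon\to0$. Using \eqref{cov}, we find
\[
\partial_vU_m(1)\xi=U_m(1)\bbar{Z}\xi,\qquad
Z=\int_0^1\alpha_m(\tau)^{-1}\partial_vX_m(\tau)\,d\tau
\]
By the Maurer--Cartan equation, the $\L$--component of the integrand is
\[
\Ad(H^{-1})\partial_vX_m=\partial_\tau(H^{-1}\partial_vH)
\]
Hence $Z=h^{-1}\partial_vh\oplus\theta(m,v)$, with $\theta$ as stated.
\halmos

\begin{proposition}\label{pr:exp}
If every $N_{p,Z}$ has normal closure, then $\pi$ exponentiates, with
$\D_\rho=\D^1$.
\end{proposition}
\pf
By uniqueness of weak solutions, $U_{p\circ\varphi}(t)=U_p(\varphi(t))$ for
any smooth $\varphi:\IR\to\IR$ fixing $0$. It is therefore enough to
consider paths which are constant on $(-\infty,0]$ and on $[1,\infty)$. Two
such paths with the same endpoint are joined by a smooth homotopy $H(s,t)$,
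$s\in\IR$, with $h$ constant. By \eqref{derivative},
\[
\partial_sU_s(1)\xi=i\theta(s,1)U_s(1)\xi
\]
Thus the class $\rho(g)$ of $U_p(1)$ in $PU(\H)$ depends only on $g=p(1)$.
If $B=0$, so does $U_p(1)$ itself.

Given two such paths $p$ and $q$, the path $r(t)=q(t-1)p(t)$ satisfies
$r(2)=q(1)p(1)$ and $U_r(2)=U_q(1)U_p(1)$. So $\rho$ is a homomorphism.

Finally, let $e:M\to\G$ be a chart, with $M$ convex and $e(0)=1$. Set
$H(m,t)=e(\chi(t)m)$, where $\chi:\IR\to[0,1]$ is smooth and fixes $0$ and
$1$. By lemma \ref{le:family},
\begin{equation}\label{lift}
\wt\rho(e(m))=U_m(1)
\end{equation}
is a strongly continuous local lift of $\rho$. The remaining requirements
are contained in proposition \ref{pr:prop}(iii). \halmos

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $\G$ be a connected and simply connected Lie group, and let $\pi$ be a
projective representation of its Lie algebra $\L$. Assume that, for every
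arc $K\subset\L$, some self--adjoint operator $A\geq1$ controls $\pi$ on
$K$ with an Osgood weight. Then each $\pi(X)$ is essentially skew--adjoint
and $\pi$ exponentiates uniquely to $\G$. Moreover, $\D^1$ is invariant and
\eqref{cov} holds.
\end{theorem}
\pf
Combine propositions \ref{pr:normal}, \ref{pr:prop} and \ref{pr:exp}.
\halmos

When $A$ is fixed, no uniformity in $X$ need be assumed.

\begin{corollary}\label{co:global}
Let $A\geq1$ be self--adjoint and let $\omega$ be an Osgood weight. Then
$\pi$ exponentiates uniquely to $\G$ in each of the following cases.
\begin{enumerate}
\item[(i)] $V_A\subseteq V$ and, for each $X\in\L$, there is a constant
$c_X$ such that
\begin{equation}\label{single}
|2\Re(\pi(X)\xi,A\xi)|\leq c_X(\omega(A)\xi,\xi)
\end{equation}
for all $\xi\in V_A$.
\item[(ii)] $V$ is a core for $A$ and, for each $X\in\L$, there is a
constant $c_X$ such that \eqref{single} and
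$\|\pi(X)\xi\|\leq c_X\|A\xi\|$ hold for all $\xi\in V$.
\end{enumerate}
In (ii), $(\omega(A)\xi,\xi)$ stands for $\|\omega(A)^{1/2}\xi\|^2$.
\end{corollary}
\pf
The least admissible $c_X$ is a supremum of continuous semi--norms on $\L$,
hence a lower semicontinuous semi--norm. Since $\L$ is complete, the closed
absolutely convex hull of a compact set $K$ is the unit ball of a Banach
space. By Baire's theorem, $c_X$ is bounded on it. This settles (i). In
case (ii), it shows that $\D(A)\subseteq V_K$. The estimate \eqref{single}
then extends to $\D(A)$, because $\omega(\lambda)\leq\omega(1)\lambda^2$.
\halmos

\subsection{Regularity of the exponentiated representation}

\begin{proposition}\label{pr:reg}
Let $\pi$ be as in theorem \ref{th:main}, and let $\wt\rho$ be the lift
\eqref{lift}.
\begin{enumerate}
\item[(i)] Suppose that $V$ is invariant and that all the maps
$(X_1,\ldots,X_n)\mapsto\pi(X_1)\cdots\pi(X_n)\xi$, $\xi\in V$, are
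continuous. Then $g\mapsto\wt\rho(g)\xi$ is smooth for every $\xi\in V$.
\item[(ii)] Suppose that corollary \ref{co:global}(i) applies with
$\omega(\lambda)=\lambda$, and that $c_X$ is a continuous semi--norm. Then
$\G$ preserves $\D(A^{1/2})$ and acts continuously on it.
\end{enumerate}
\end{proposition}
\pf
(i) Consider the functions $U_m(1)\pi(Z_1)\cdots\pi(Z_n)\xi$, where the
$Z_i\in\wh\L$ depend smoothly on $m$ and on auxiliary parameters. They are
continuous. By \eqref{derivative}, their directional derivatives are finite
sums of functions of the same kind.

(ii) We follow Faris and Lavine \cite{FL}. Let
$A_\epsilon=A(1+\epsilon A)^{-1}$. For $T$ as in the proof of proposition
\ref{pr:cut},
\[
\pm[A_\epsilon,T]=\pm(1+\epsilon A)^{-1}[A,T](1+\epsilon A)^{-1}
\leq c_XA_\epsilon
\]
Hence $|2\Re(\bbar X\xi,A_\epsilon\xi)|\leq c_X(A_\epsilon\xi,\xi)$ on
$V_A$. This extends to $\D(\bbar X)$, where $J_n\xi\to\xi$ in the graph
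norm by proposition \ref{pr:cut}(ii). Gronwall's lemma and \eqref{ode} give
\[
(A_\epsilon U_p(1)\xi,U_p(1)\xi)\leq
\exp\Bigl(\int_0^1c_{X_p(t)}dt\Bigr)(A_\epsilon\xi,\xi)
\]
for $\xi\in\D^1$, and therefore for all $\xi\in\H$. Letting $\epsilon\to0$
proves invariance. It also shows that the norm of $\wt\rho(g)$ on
$\D(A^{1/2})$ has upper limit at most $1$ as $g\to1$. Since
$\wt\rho(g)\xi\to\xi$ in $\H$, the convergence holds in $\D(A^{1/2})$.
\halmos

\remark
In case (i), the central extension of $\G$ defined by $\rho$ is a Lie
group, as it is for every smooth projective representation \cite{JN}. Under
\eqref{TL1}--\eqref{TL2}, part (i) applies, and part (ii) applies to every
$A^{2n}$ by the first estimate in the proof of \cite[prop.~2.1]{TL}. All
the conclusions of \cite[thm.~5.2.1]{TL} are thus recovered.

\section{Necessary conditions}\label{se:conv}

In this section, $\G$ is assumed to have an exponential map. We write
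$\alpha_X(s)$ for $\alpha_p(s)$ when $p(s)=\exp(sX)$.

\subsection{Normality is necessary}

\begin{lemma}\label{le:nec}
Let $\rho$ be an exponentiation of $\pi$. Then each $\bbar X$ is
skew--adjoint and $e^{s\bbar X}$ is the lift of $\rho(\exp(sX))$. The lifts
$U_p$ satisfy (ii) and (iii) of proposition \ref{pr:prop}, and
$\overline\pi$ is a projective representation on $\D^1$.
\end{lemma}
\pf
Let $p(s)=\exp(sX)$, $\xi\in\D_\rho$ and $\pi(X)^*\eta=\pm\eta$. The bounded
function $f(s)=(U_p(s)\xi,\eta)$ satisfies $\dot f=\pm f$, so it vanishes.
Hence $\eta=0$ and $\bbar X$ is skew--adjoint. By \eqref{ode},
$U_p(s)=e^{s\bbar X}$.

Let $u$ be a lift of $\rho(g)$ and $Y\in\L$. The one--parameter groups
$ue^{s\bbar Y}u^*$ and $e^{s\bbar{\Ad(g)Y}}$ have the same image in
$PU(\H)$, and so differ by a character. Thus
\[
u\,\bbar Y\,u^*=\bbar{\Ad(g)Y}+i\gamma(g,Y)
\]
for some real $\gamma(g,Y)$. For $\xi,\eta\in\D^1$, it follows that
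\begin{equation}\label{gamma}
(\bbar Y\xi,u^*\eta)+(u\xi,\bbar{\Ad(g)Y}\eta)=i\gamma(g,Y)(u\xi,\eta)
\end{equation}
Choosing $\xi,\eta$ with $(u\xi,\eta)\neq0$, we see that $\gamma(p(t),Y)$
is jointly continuous in $(t,Y)$ for any path $p$. Hence $\D^1$ is
invariant, and $\bbar ZU_p(t)\xi$ is jointly continuous for $\xi\in\D^1$.
By density of $\D_\rho$, every $U_p(t)\xi$ is a weak solution, so
\eqref{ode} holds on $\D^1$. Taking adjoints, we also get
\begin{equation}\label{adjoint}
\frac{d}{dt}U_p(t)^*\eta=-U_p(t)^*\bbar{X_p(t)}\eta,\qquad\eta\in\D^1
\end{equation}

We may now differentiate \eqref{gamma} with $u=U_p(t)$. Write $X=X_p(t)$,
$Y_t=\Ad(p(t))Y$, $\beta(t)=\gamma(p(t),Y)$ and $\zeta=U_p(t)\xi$. The
terms containing $\beta$ undifferentiated cancel, leaving
\[
(\bbar X\zeta,\bbar{Y_t}\eta)-(\bbar{Y_t}\zeta,\bbar X\eta)
=(\bbar{[X,Y_t]}\zeta,\eta)+i\dot\beta(t)(\zeta,\eta)
\]
for all $\zeta,\eta\in\D^1$. For $\zeta=\eta\in V$, comparison with
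\eqref{weak} gives $\dot\beta=B(X,Y_t)$. This proves \eqref{cov}, and also
\eqref{weak} on $\D^1$. \halmos

\begin{theorem}\label{th:iff}
Let $\G$ be a connected and simply connected Lie group with an exponential
map. A projective representation $\pi$ of $\L$ exponentiates if and only
if, for every path $p$ and every $Z\in\wh\L$, the operator
\[
\partial_t-\bbar{X_p(t)}+i\,\bbar{\alpha_p(t)Z}
\]
on $C_c^\infty(\IR)\otimes\D^1$ has normal closure.
\end{theorem}
\pf
The proofs of propositions \ref{pr:prop} and \ref{pr:exp} do not use
\eqref{weak}. They therefore apply to $\overline\pi$, whose operators have
the same closures as those of $\pi$. This proves sufficiency.

Conversely, let $\pi$ exponentiate, and denote the operator in the
statement by $N_p$. For the constant path it is
$N_1=\partial_t\otimes1+1\otimes i\bbar Z$, defined on a tensor product of
cores. Its closure is normal because $\bbar Z$ is skew--adjoint.

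Let $\W$ be the space of those $f\in C_c^1(\IR,\H)$, with values in $\D^1$,
for which $(t,Z')\mapsto\bbar{Z'}f(t)$ is continuous. Take an interval
whose interior contains the support of $f$. The Bernstein polynomials of
$f$ on this interval have coefficients in $\D^1$. They converge to $f$ in
$C^1$, and uniformly in each norm $\|\cdot\|_K$. Multiplying them by a
fixed cut--off function, we see that $\W$ is a core for every
$\overline{N_p}$, which acts on it by the same formula.

By lemma \ref{le:nec} and \eqref{adjoint}, multiplication by $U_p(t)$ maps
$\W$ onto itself, and $\overline{N_p}U_pf=U_p\overline{N_1}f$ for $f\in\W$.
So $\overline{N_p}$ is unitarily equivalent to $\overline{N_1}$. \halmos

\subsection{The commutator estimate is necessary}\label{ss:sob}

We say that $\L$ is of {\it Sobolev type} if it is a nuclear Fr\'echet
space whose topology is given by an increasing sequence of Hilbert norms
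$\|\cdot\|_k$ such that
\begin{equation}\label{sob}
|\langle[X,Y],Y\rangle_k|\leq c_k(X)\|Y\|_k^2
\end{equation}
for some continuous semi--norms $c_k$. Finite--dimensional Lie algebras are
of this type. So is
$\operatorname{Vect}(S)\ltimes C^\infty(S,\mathfrak k)$, for a compact
manifold $S$ and a finite--dimensional Lie algebra $\mathfrak k$, as are
its closed subalgebras. Indeed, $\ad X$ is then the sum of a derivative
along a vector field and an operator of order zero, and \eqref{sob} is the
usual $H^k$ energy estimate.

Choose $k_0$ such that $B$ is continuous for $\|\cdot\|_{k_0}$, and set
$\|Y\oplus b\|_k^2=\|Y\|_k^2+b^2$. For $k\geq k_0$, \eqref{sob} holds for
$Y\in\wh\L$ after enlarging $c_k$. By \eqref{alpha} and Gronwall's lemma,
\begin{equation}\label{growth}
\|\alpha_X(s)^{\pm1}Z\|_k\leq e^{c_k(X)|s|}\|Z\|_k
\end{equation}

\begin{lemma}\label{le:heinz}
Let $S\geq1$ be self--adjoint and $T$ skew--adjoint, with
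$\D(S)\subseteq\D(T)$. Suppose that $e^{sT}$ preserves $\D(S)$ and that
$\|Se^{sT}\xi\|\leq e^{c|s|}\|S\xi\|$ for all $s\in\IR$. Then, for
$0<\theta\leq1$ and $\xi\in\D(S)$,
\[
|2\Re(T\xi,S^\theta\xi)|\leq\theta c\,(S^\theta\xi,\xi)
\]
\end{lemma}
\pf
By expanding the square and by interpolation,
\[
\|S^{\theta/2}\xi\|^2+2\Re(e^{sT}\xi-\xi,S^\theta\xi)
\leq\|S^{\theta/2}e^{sT}\xi\|^2
\leq e^{\theta c|s|}\|S^{\theta/2}\xi\|^2
\]
Subtract $\|S^{\theta/2}\xi\|^2$, divide by $|s|$ and let $s\to0^\pm$.
\halmos

\begin{theorem}\label{th:converse}
Let $\G$ be connected and simply connected. Assume that it is a Banach--Lie
group, or that it has an exponential map and $\L$ is of Sobolev type. Then
$\pi$ exponentiates if and only if $\overline\pi$ is a projective
representation on $\D^1$ which satisfies the hypothesis of theorem
\ref{th:main}. One can always take $\omega(\lambda)=\lambda$.
\end{theorem}
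\pf
Sufficiency is theorem \ref{th:main} applied to $\overline\pi$. Suppose
that $\pi$ exponentiates, so that $\overline\pi$ is a projective
representation by lemma \ref{le:nec}. Fix an arc
$K=\{X(t):0\leq t\leq1\}$. For $\xi\in\D^1$, let $T_\xi:\wh\L\to\H$ be the
real linear map $Z\mapsto\bbar Z\xi$. By \eqref{cov},
\begin{equation}\label{Txi}
T_{e^{s\bbar X}\xi}=e^{s\bbar X}\,T_\xi\,\alpha_X(s)^{-1}
\end{equation}

{\it The Sobolev case.} For $k\geq k_0$, let $\F_k$ be the space of those
$\xi\in\D^1$ for which $T_\xi$ extends to a Hilbert--Schmidt operator on
the $\|\cdot\|_k$--completion of $\wh\L$. Let $q_k(\xi)$ be the square of
its Hilbert--Schmidt norm. Then $q_k(\xi)\geq\|\xi\|^2$, and $q_k$ is a
closed form on $\F_k$ because the $\bbar Z$ are closed. The $\F_k$
increase and, by nuclearity, their union is $\D^1$. By \eqref{growth} and
\eqref{Txi}, $\F_k$ is invariant under every $e^{s\bbar X}$, and
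\[
q_k(e^{s\bbar X}\xi)\leq e^{2c_k(X)|s|}q_k(\xi)
\]

The projection $E_k$ onto the closure of $\F_k$ therefore commutes with
every $\bbar X$. It preserves $\D^1$ and each $\F_l$, since
$T_{E_k\xi}=E_kT_\xi$. Put $E_{k_0-1}=0$ and $\H_k=(E_k-E_{k-1})\H$, so
that $\H=\bigoplus_k\H_k$. The restriction of $q_k$ to $\F_k\cap\H_k$ is
closed and densely defined in $\H_k$. It thus equals $\|S_k\xi\|^2$ for a
self--adjoint $S_k\geq1$ with domain $\F_k\cap\H_k$.

Choose $\theta_k\in(0,1]$ with $\theta_k\sup_Kc_k\leq1$, and set
\[
A=\bigoplus_k\,(k+1)S_k^{\theta_k}
\]
Then $V_A$ is the algebraic sum of the $V_{S_k}$, and so lies in $\D^1$.
Lemma \ref{le:heinz}, applied in each $\H_k$, gives \eqref{control} with
$\omega(\lambda)=\lambda$ and $c=1$.

{\it The Banach case.} Let $\|[Z,Z']\|\leq C\|Z\|\|Z'\|$ on $\wh\L$, with
$C>0$. Expand $X(t)=\sum_{j\geq0}\cos(\pi jt)X_j$. Two integrations by
parts show that $\|X_j\|=O(j^{-2})$. Put $Y_j=\epsilon(1+j)X_j$, with
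$\epsilon>0$ so small that $\sum_j\|Y_j\|^2\leq1/(2C^2)$. Then
\[
X(t)=\sum_jx_j(t)Y_j\qquad\text{with}\qquad\sum_jx_j(t)^2\leq M^2
\]
for some $M$ independent of $t$. Let $E$ be the real Hilbert space with
orthonormal basis $e_w$ indexed by the non--empty words $w=j_1\cdots j_n$
in $\IN$, and set
\[
\Phi e_w=[Y_{j_1},[Y_{j_2},\ldots,Y_{j_n}]\ldots]\in\wh\L
\]
Since $\sum_w\|\Phi e_w\|^2\leq\sum_{n\geq1}C^{2n-2}(2C^2)^{-n}<\infty$,
this defines a bounded map $\Phi:E\to\wh\L$. Moreover
\[
q(\xi)=\|\xi\|^2+\|T_\xi\Phi\|_{HS}^2
=\|\xi\|^2+\sum_w\|\bbar{\Phi e_w}\xi\|^2
\]
is a finite, closable form on $\D^1$. Write its closure as $\|A\xi\|^2$,
with $A\geq1$ self--adjoint.

Let $X=X(t)$. As $X=\Phi(\sum_jx_j(t)e_j)$, we have
$\|\bbar X\xi\|\leq M\|A\xi\|$ on $\D^1$. Hence $\D(A)$ lies in the
$\|\cdot\|_K$--closure of $\D^1$. The operator $Le_w=\sum_jx_j(t)e_{jw}$
has norm at most $M$ and satisfies $\Phi L=(\ad X)\Phi$. Consequently
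$\alpha_X(s)^{-1}\Phi=\Phi e^{-sL}$. By \eqref{Txi},
\[
\|Ae^{s\bbar X}\xi\|\leq e^{M|s|}\|A\xi\|
\]
on $\D^1$, and therefore on $\D(A)$. Lemma \ref{le:heinz} with $\theta=1$
now gives \eqref{control} with $\omega(\lambda)=\lambda$. \halmos

\subsection{The divergence condition is necessary}

\begin{proposition}\label{pr:sharp}
Let $\omega$ be a weight with
$\int_1^\infty d\lambda/\omega(\lambda)<\infty$. There is a self--adjoint
$A\geq1$ and a representation of $\L=\IR$ on $\bigcap_n\D(A^n)$ which
satisfies \eqref{TL1} for all $n$, as well as \eqref{single}, but does not
exponentiate.
\end{proposition}
\pf
Set $a_j=2^{-j}\omega(2^j)$. Then $a_j\leq a_{j+1}\leq2a_j$. Also
$\sum_ja_j^{-1}<\infty$, because
$\int_{2^{j-1}}^{2^j}d\lambda/\omega(\lambda)\geq(2a_j)^{-1}$. Put
$b_j=(a_ja_{j+1})^{1/2}$ and $b_{-1}=0$. On $\ell^2(\IN)$, define $A$ and
$T=\pi(1)$ by
\[
Ae_j=2^je_j,\qquad Te_j=b_je_{j+1}-b_{j-1}e_{j-1}
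\]
$T$ is skew--symmetric, and \eqref{TL1} holds since $b_j=O(2^j)$. The only
non--zero entries of $[A,T]$ are those joining $j$ and $j+1$, which equal
\[
2^jb_j=\bigl(\omega(2^j)\omega(2^{j+1})/2\bigr)^{1/2}
\]
Hence $\pm[A,T]\leq\sqrt2\,\omega(A)$.

The vector $u=\sum_ja_j^{-1/2}e_j$ lies in $\ell^2$. We have $(Te_j,u)=0$
for $j\geq1$, and $(Te_0,u)=a_0^{1/2}$. As the $e_j$ span a core for $T$,
it follows that $T^*u=a_0^{1/2}e_0$ and $(T^*u,u)=1$. Thus $T^*$ is not
skew--symmetric and $\overline T$ is not skew--adjoint. By lemma
\ref{le:nec}, $\pi$ does not exponentiate. \halmos

\section{Applications}\label{se:app}

\subsection{Sobolev loop groups}

Let $G$ be a compact, connected and simply connected simple Lie group, with
Lie algebra $\g$. For $s>1/2$, the loops of Sobolev class $H^s$ form a
Hilbert--Lie group $H^s(S^1,G)$. It is homotopy equivalent to the group of
continuous loops, and hence is connected and simply connected.

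Goodman and Wallach integrated the unitarisable highest weight modules of
the affine algebra of $\g$ to the smooth loop group \cite{GW}. Panebianco
extended these representations to $H^{3/2}(S^1,G)$ \cite{Pa}. Those
obtained from free fermions are known to extend to rougher loops, through
the restricted unitary group \cite{PS}. Corollary \ref{co:global} gives the
whole range $s>1/2$ directly, for all groups and levels. The freedom in the
domain is needed here, since at positive level a non--smooth loop does not
preserve the smooth vectors of the energy operator.

\begin{theorem}
Let $(\pi,V)$ be a unitarisable highest weight module of the affine
Kac--Moody algebra of $\g$. For every $s>1/2$, $\pi$ extends by continuity
to $H^s(S^1,\g)$ and exponentiates uniquely to a projective unitary
representation of $H^s(S^1,G)$.
\end{theorem}
\pf
Write $V=\bigoplus_{E\in\IN}V(E)$ for the decomposition into energy levels,
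which are finite--dimensional. The operator $x(n)=\pi(xe^{in\theta})$ maps
$V(E)$ to $V(E-n)$. Let $x_a$ be an orthonormal basis of $\g$. The
Segal--Sugawara formula \cite[\S9.4]{PS} expresses the energy, up to an
additive constant, as a sum of positive terms. It gives
\begin{equation}\label{ss}
\sum_{n>0}\sum_a\|x_a(n)\xi\|^2\leq C(1+E)\|\xi\|^2,\qquad\xi\in V(E)
\end{equation}
For fixed $\xi\in V(E)$, the commutation relations yield
$\|x(n)\xi\|^2\leq C_\xi(1+|n|)|x|^2$. These vectors are orthogonal for
distinct $n$, so that $\|\pi(X)\xi\|\leq C'_\xi\|X\|_{H^{1/2}}$ for
$X=\sum_nX_ne^{in\theta}$. The bracket and the cocycle are continuous on
$H^s$. Thus $\pi$ extends to a projective representation of $H^s(S^1,\g)$
in the sense of \eqref{weak}.

Let $A$ act on $V(E)$ as $1+\log(1+E)$, so that $V_A=V$. For
$\xi=\sum_E\xi_E\in V$, skew--symmetry gives
\[
|2\Re(\pi(X)\xi,A\xi)|\leq2\sum_E\sum_{n=1}^E
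\log\Bigl(\frac{1+E}{1+E-n}\Bigr)\|X_n(n)\xi_E\|\,\|\xi_{E-n}\|
\]
For $F,n\geq1$, considering $F\leq n$ and $F\geq n$ separately, we have
\[
(F+n)\log^2(1+n/F)\leq2n\log^2(2+n)
\]
We apply this with $F=1+E-n$. By \eqref{ss} and the Cauchy--Schwarz
inequality,
\[
|2\Re(\pi(X)\xi,A\xi)|\leq
2\Bigl(2C\sum_{n>0}n\log^2(2+n)|X_n|^2\Bigr)^{1/2}\|\xi\|^2
\leq C_s\|X\|_{H^s}\|\xi\|^2
\]
So corollary \ref{co:global}(i) applies. \halmos

\subsection{Nelson's criterion in infinite dimensions}

Let $\G$ have an exponential map, let $\L$ be of Sobolev type, and let
$\pi$ be a projective representation which leaves $V$ invariant. Suppose
that, for some $j\geq k_0$ and every $\xi\in V$, the maps
$X\mapsto\pi(X)\xi$ and $(X,Y)\mapsto\pi(X)\pi(Y)\xi$ are continuous for
$\|\cdot\|_j$. By nuclearity, for all large $k$ an orthonormal basis
$e_1,e_2,\ldots\in\L$ for $\|\cdot\|_k$ satisfies
$\sum_i\|e_i\|_j^2<\infty$. The Laplacian
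\[
\Delta_k\xi=\sum_i\pi(e_i)^2\xi
\]
then converges absolutely on $V$. If $\L$ is finite--dimensional, the
following is Nelson's theorem \cite{Ne1}.

\begin{theorem}
If one such $\Delta_k$ is essentially self--adjoint on $V$, then $\pi$
exponentiates uniquely to $\G$.
\end{theorem}
\pf
Let $A=1-\overline{\Delta_k}$ and $e_0=0\oplus1\in\wh\L$. Fix $X\in\L$ and
$\xi\in V$. The maps
\[
TZ=\pi(Z)\xi\qquad\text{and}\qquad
T'Z=\pi([X,Z])\xi=[\pi(X),\pi(Z)]\xi
\]
are continuous for $\|\cdot\|_j$, hence Hilbert--Schmidt for $\|\cdot\|_k$.
Let $\langle\cdot,\cdot\rangle$ be the real Hilbert--Schmidt inner product.
Then $(A\xi,\xi)=\langle T,T\rangle$, and so
$\|\pi(X)\xi\|\leq\|X\|_k\|A\xi\|$. By the skew--symmetry of $\pi(X)$,
\[
\Re(\pi(X)\xi,A\xi)
=\sum_{i\geq0}\Re(\pi(e_i)\pi(X)\xi,\pi(e_i)\xi)=-\langle T',T\rangle
\]
Consider $f(s)=\langle T\alpha_X(s),T\rangle$. By \eqref{alpha} and
\eqref{growth}, the series defining $f$ may be differentiated term by term,
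and $\dot f(0)=\langle T',T\rangle$. By \eqref{growth} again,
$f(s)\leq e^{c_k(X)|s|}f(0)$ for all real $s$. Therefore
\[
|\Re(\pi(X)\xi,A\xi)|=|\dot f(0)|\leq c_k(X)(A\xi,\xi)
\]
and corollary \ref{co:global}(ii) applies. \halmos

\begin{thebibliography}{MaR}

\bibitem[CW]{CW} S. Carpi, M. Weiner, {\it On the uniqueness of
diffeomorphism symmetry in conformal field theory}, Comm. Math. Phys.
{\bf 258} (2005), 203--221.

\bibitem[DF]{DF} W. Driessler, J. Fr\"ohlich, {\it The reconstruction of
local observable algebras from the Euclidean Green's functions of
relativistic quantum field theory}, Ann. Inst. H. Poincar\'e A {\bf 27}
(1977), 221--236.

\bibitem[FL]{FL} W. G. Faris, R. B. Lavine, {\it Commutators and
self--adjointness of Hamiltonian operators}, Comm. Math. Phys. {\bf 35}
(1974), 39--48.

\bibitem[Fri]{Fri} K. O. Friedrichs, {\it The identity of weak and strong
extensions of differential operators}, Trans. Amer. Math. Soc. {\bf 55}
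(1944), 132--151.

\bibitem[Fro]{Fro} J. Fr\"ohlich, {\it Application of commutator theorems
to the integration of representations of Lie algebras and commutation
relations}, Comm. Math. Phys. {\bf 54} (1977), 135--150.

\bibitem[GW]{GW} R. Goodman, N. R. Wallach, {\it Structure and unitary
cocycle representations of loop groups and the group of diffeomorphisms of
the circle}, J. Reine Angew. Math. {\bf 347} (1984), 69--133.

\bibitem[Ho]{Ho} J. S. Howland, {\it Stationary scattering theory for
time--dependent Hamiltonians}, Math. Ann. {\bf 207} (1974), 315--335.

\bibitem[JN]{JN} B. Janssens, K.-H. Neeb, {\it Projective unitary
representations of infinite dimensional Lie groups}, Kyoto J. Math.
{\bf 59} (2019), 293--341; arXiv:1501.00939.

\bibitem[Jo]{Jo} P. E. T. Jorgensen, {\it Approximately reducing subspaces
for unbounded linear operators}, J. Funct. Anal. {\bf 23} (1976), 392--414.

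\bibitem[JM]{JM} P. E. T. Jorgensen, R. T. Moore, {\it Operator commutation
relations}, Reidel, 1984.

\bibitem[MaR]{MaR} A. Maspero, D. Robert, {\it On time dependent
Schr\"odinger equations: global well--posedness and growth of Sobolev
norms}, arXiv:1610.03359.

\bibitem[Me]{Me} S. Merigon, {\it Integrating representations of
Banach--Lie algebras}, J. Funct. Anal. {\bf 260} (2011), 1463--1475;
arXiv:1003.0999.

\bibitem[MeR]{MeR} B. Mesland, A. Rennie, {\it Nonunital spectral triples
and metric completeness in unbounded $KK$--theory}, arXiv:1502.04520.

\bibitem[Mi]{Mi} J. Milnor, {\it Remarks on infinite--dimensional Lie
groups}, in Relativity, groups and topology II (Les Houches, 1983),
North--Holland, 1984, 1007--1057.

\bibitem[Ne]{Ne1} E. Nelson, {\it Analytic vectors}, Ann. of Math. {\bf 70}
(1959), 572--615.

\bibitem[Pa]{Pa} L. Panebianco, {\it Loop groups and QNEC},
arXiv:2011.10491.

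\bibitem[PS]{PS} A. Pressley, G. Segal, {\it Loop groups}, Oxford
University Press, 1986.

\bibitem[RS]{RS} M. Reed, B. Simon, {\it Methods of modern mathematical
physics II}, Academic Press, 1975.

\bibitem[TL]{TL} V. Toledano Laredo, {\it Integrating unitary
representations of infinite--dimensional Lie groups}, J. Funct. Anal.
{\bf 161} (1999), 478--508; arXiv:math/0106195.

\end{thebibliography}

\end{document}
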